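\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,array}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\OO}{\widetilde O}

\title{A Simple Proof of the Tight Quantum Query Bounds\\
for Minimum Cut and Multicut}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Lu, Ren and Liu that exact
minimum multicut with $k$ demands on dense simple graphs has quantum
adjacency-array query complexity $\widetilde\Theta(n^{3/2}\sqrt k)$.
In our algorithm, each vertex is represented by its first neighbor in
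one random order, and a single greedy pass builds $O(kn)$ forests on
these representatives. The analysis consists of two expectations, a
majority vote and a harmonic sum. It needs no sparsifier, degree
layers or family of candidate solutions, and its only quantum
subroutine is minimum finding. The resulting bound is
$O(n+\min\{m,n^{3/2}\sqrt k\log^{3/2}n\})$. One construction with two
cliques gives the matching lower bound for multicut and the
$\Omega(n^{3/2})$ lower bound for global minimum cut. Both hold for all
$n\ge33$, with known degrees and sorted arrays.
\end{abstract}

\section{Introduction}

Which edges of a dense graph must be seen in order to separate given
pairs of vertices at least cost? In minimum multicut, the input is a
graph and a list of at most $k$ demand pairs, and the task is to
disconnect every pair by deleting as few edges as possible. The case
$k=1$ is minimum $s$--$t$ cut. We consider simple unweighted graphs
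whose adjacency arrays can be queried in superposition.

Lu--Ren--Liu~\cite{LRL26} recently showed that the dense worst-case
complexity is $\widetilde\Theta(n^{3/2}\sqrt k)$. For $k=1$ this
improved the $\OO(n^{11/6})$ bound of Apers--Auza--Lee~\cite{AAL24}.
Their proof, the only one we know of, constructs a spectral sparsifier
for each degree scale, uses the sparsifiers to filter exponentially
many labelings, and then learns the edges crossing the common
refinement of the survivors. We prove the same theorem by elementary
counting. Table~\ref{tab:comparison} compares the two arguments.

\begin{table}[htb]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}>{\raggedright\arraybackslash}p{0.21\linewidth}
>{\raggedright\arraybackslash}p{0.42\linewidth}
>{\raggedright\arraybackslash}p{0.29\linewidth}@{}}
\toprule
Task & Lu--Ren--Liu~\cite{LRL26} & This paper\\
\midrule
Coarse view of the graph
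& Spectral sparsifiers from edge records, via leverage scores and
matrix concentration
& One random neighbor per vertex\\
Keeping an optimum
& Bilinear gain estimates, candidate filters, refinement by unions of
label classes
& Greedy forests and a majority vote\\
Unequal degrees
& A separate accuracy and partition for each dyadic layer
& One random order and a harmonic sum\\
Lower bounds
& Two families on four cliques, each with its own padding
& One family on two cliques, without padding\\
\bottomrule
\end{tabular}
\caption{The ingredients of the two proofs.}\label{tab:comparison}
\end{table}

\subsection{Our results}

The following statements contain Theorems 1.1 and 1.2 of~\cite{LRL26}.
All input graphs are simple, unweighted and undirected, and all
implied constants are absolute.

\begin{theorem}[Multicut]\label{thm:main}
Let $n\ge2$ and $k\ge1$. Given a graph with $n$ vertices and $m$ edges
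and a list of at most $k$ demands, a quantum algorithm finds the
minimum multicut value, an optimal partition and an optimal
edge-removal set, with probability at least $3/4$, using
\begin{equation}\label{eq:upper}
 O\bigl(n+\min\{m,\ n^{3/2}\sqrt k\,\log^{3/2}n\}\bigr)
\end{equation}
adjacency-array queries in the worst case.

If $n\ge33$ and $1\le k\le\lfloor n/2\rfloor$, each of these three
outputs alone requires $\Omega(n^{3/2}\sqrt k)$ queries. This holds on
a family of connected $n$-vertex graphs with $\Theta(n^2)$ edges and
sorted arrays, all having the same degrees and the same list of at
most $k$ vertex-disjoint demands.
\end{theorem}

\begin{theorem}[Global minimum cut]\label{thm:global}
Let $n\ge33$. Finding the global minimum-cut value requires
$\Omega(n^{3/2})$ quantum queries, and so does finding a shore of a
minimum cut. This holds on a family of connected $n$-vertex graphs
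with $\Theta(n^2)$ edges and sorted arrays, all having the same degrees.
\end{theorem}

The degrees, and hence the edge count, may therefore be given for free
in both lower bounds. Theorem~\ref{thm:main} slightly strengthens the
original: the logarithmic factor is explicit, and the lower bound
covers sorted arrays and starts at $n=33$ instead of $n=5120$.

\paragraph{Queries and running time.}
As in~\cite{LRL26}, computation between queries is free. Our algorithm
takes advantage of this only in its last step, which solves multicut
on an explicit multigraph. For $k=1$ that step is a maximum-flow
computation, and the total time is $n^{3/2+o(1)}$ with quantum-readable
memory (Corollary~\ref{cor:time}).

\paragraph{Scope.}
The proofs of the two theorems use two outside results, quantum
minimum finding and the basic adversary bound. Both are stated below.
We do not revisit the supplementary result on regular graphs
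in~\cite[Proposition 5.3]{LRL26}.

\subsection{The two ideas behind the upper bound}

The outline of contracting a partition and learning the remaining
edges goes back to Rubinstein--Schramm--Weinberg~\cite{RSW18} and
Apers--Lee~\cite{AL21}. From~\cite{LRL26} we keep the degree threshold
of order $\sqrt{kn}$ and the device of paying for exceptional arrays
with edges already found. We choose the partition differently.

\paragraph{Random centers and a majority vote (Lemma~\ref{lem:keep}).}
Give each vertex a uniformly random neighbor as its \emph{center}.
Random contraction followed by a packing of Nagamochi--Ibaraki
forests~\cite{NI92} is an established method for global minimum cut,
in the 2-out contraction of Ghaffari--Nowicki--Thorup~\cite{GNT20} and
the star contraction of Apers et al.~\cite{AEGLMN22}.
Kenneth-Mordoch--Krauthgamer~\cite{KK25} adapt star contraction to
certain $s$--$t$ cuts. These arguments need the target cut to survive
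the contraction, which is too much to ask when the cut is far larger
than the degrees.

We use a weaker property. If every vertex copies the label of its
center in an optimal solution, then the vertices whose labels change
have expected total degree exactly $2\,\OPT$. So the copied labeling
still costs $O(kn)$, and $O(kn)$ forests identify classes on which it
is constant. Moreover, it is wrong on only $O(\sqrt{kn})$ high-degree
vertices, too few to sway the vote of a large neighborhood. It remains
to set aside the vertices with many known edges. This last step is a
form of the shaving used by Kawarabayashi--Thorup~\cite{KT19} and in
the friendly cut sparsifiers of
Abboud--Krauthgamer--Trabelsi~\cite{AKT22}.

\paragraph{One order for all degrees (Lemma~\ref{lem:cost}).}
A small contraction is not enough by itself: searching $n^2$ array
entries for $n^{3/2}$ edges takes about $n^{7/4}$ queries. Long arrays
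must contribute few edges, which is the reason for the degree layers
in~\cite{LRL26}. We instead take the center of $v$ to be its neighbor
of least rank in one random order, as in min-hash
sampling~\cite{Cohen97}. That rank is about $n/d(v)$, and a forest on
the first $j$ vertices has fewer than $j$ edges. Scanning the arrays by
increasing rank of their centers thus handles all degrees together.

\subsection{Lower bounds and related work}

Like~\cite{LRL26}, we encode a Hamming weight by degree-preserving
switches and compare it with a cut of fixed size. Such switches appear
in~\cite{ER18,BGMP21,AL21}. Two cliques with attached terminals and
interleaved vertex names are used for a classical lower bound
in~\cite{AAL24}. Senge~\cite[Section 10.33.10]{Senge26} reports an
independent proof of the $\Omega(n^{3/2})$ bound for edge
connectivity, also based on counting. The matching global upper bound
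is due to Apers--Lee~\cite{AL21}.

Our simplification on this side is more modest. We place both ends of
every demand outside the cliques. A clique can then be relabeled
without affecting feasibility, and one exchange argument replaces the
case analysis of multiway partitions.

Section~\ref{sec:model} collects the preliminaries, and
Section~\ref{sec:upper} proves the upper bound.
Section~\ref{sec:common} builds the hard graphs, which are applied in
Sections~\ref{sec:global} and~\ref{sec:multi}.
Section~\ref{sec:further} treats running time and open questions.

\section{Model and preliminaries}\label{sec:model}

The graph is $G=(V,E)$ with $V=[n]$. A query returns a degree $d(v)$ or
the $i$th entry in the neighbor array of $v$, with a fixed symbol for
an invalid $i$. The answer is XORed into a register, and queries may be
made in superposition. Arrays have arbitrary fixed orders. Lower bounds
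refer to success probability $2/3$. For $W\subseteq V$, let
$\vol(W)=\sum_{v\in W}d(v)$.

\paragraph{Demands and labelings.}
A demand is a pair of distinct vertices, called \emph{terminals}. We
describe a partition by a labeling $f$ of $V$, with any number of
labels. It \emph{cuts} an edge $uv$ if $f(u)\ne f(v)$, and $\cost(f)$
counts the edges it cuts. It is \emph{feasible} if the two ends of each
demand have different labels. The least feasible cost $\OPT$ is also
the least size of an edge set whose removal separates all demands: in
one direction remove the cut edges, and in the other label by
components. Cutting off one end of each demand shows that $\OPT<kn$.

\paragraph{The majority rule.}
Let $f$ be optimal and let $v$ be a nonterminal. If more than half of
the neighbors of $v$ have label $\alpha$, then $f(v)=\alpha$. Otherwise,
changing $f(v)$ to $\alpha$ would keep $f$ feasible and lower its cost.

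\paragraph{Minimum finding.}
Given an oracle for $N$ distinct ordered keys, a quantum algorithm
locates the least one with probability at least $1/2$ in $O(\sqrt N)$
queries~\cite{DH96,DHHM06}. By a \emph{call} we mean the best of
$O(\log n)$ runs, which has error at most $1/(12n^2)$ and cost
$O(\sqrt N\log n)$. Each of our keys is a known function of one array
entry and its position, so it takes $O(1)$ graph queries.

The next lemma is a standard consequence; see Kothari~\cite{Kothari14}
and Lin--Lin~\cite{LL16}.

\begin{lemma}\label{lem:scan}
Suppose a known deterministic procedure scans an array of length $d$
from left to right, and only $\tau$ of the entries change its state.
The scan can be simulated, without knowing $\tau$, so that if no call
errs it uses at most $d$ calls and $O(\sqrt{d(\tau+1)}\log n)$ queries.
\end{lemma}

\begin{proof}
Call an entry \emph{active} if it would change the current state. Use
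minimum finding to look for the first active entry among the next
$1,2,4,\ldots$ entries, until one is found or the array is exhausted.
Earlier entries have no effect, so we may jump to this entry, process
it, and repeat. A jump of length $j$ takes at most
$1+\lceil\log_2j\rceil\le j$ calls and $O(\sqrt j\log n)$ queries.
There are at most $\tau+1$ jumps and their lengths sum to $d$.
Cauchy--Schwarz gives the bound.
\end{proof}

\section{A uniform upper bound}\label{sec:upper}

We describe the algorithm and then prove two lemmas.
Lemma~\ref{lem:keep} shows that its contraction retains an optimum, and
Lemma~\ref{lem:cost} counts its queries. Until
Section~\ref{sec:complete}, we assume that the degrees are known and
positive and that no call to minimum finding errs.

\subsection{Centers and forests}

Set $B=25kn$ and $D=2\sqrt B$.
\begin{enumerate}
\item Read the arrays of all terminals and of all vertices of degree at
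most $D$.
\item Assign the ranks $1,\ldots,n$ to the vertices by a uniformly
random permutation. For each $v$, find its neighbor $c(v)$ of least
rank, and let $\rho(v)$ be the rank of $c(v)$.
\item Start with empty forests $F_1,\ldots,F_B$ on $V$. Scan the arrays
of all vertices $v$, in nondecreasing order of $\rho(v)$. At a neighbor
$u$ of $v$ with $\rho(u)<\rho(v)$, check whether $c(u)$ and $c(v)$ are
disconnected in some forest. If so, add the \emph{link} $c(u)c(v)$ to
the first such forest and \emph{record} the edge $uv$.
\item Let $H$ be the set of edges read in Step 1 or recorded in Step 3.
Call $v$ \emph{exposed} if at least $d(v)/4$ of its edges are in $H$.
Read the arrays of all exposed vertices.
\end{enumerate}
Links need not be edges of $G$. Distinct links, whether in the same
forest or not, come from distinct recorded edges, because the condition
$\rho(u)<\rho(v)$ holds in at most one direction. The set $H$ is not
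enlarged by the reads in Step 4. All terminals are exposed.

Write $u\sim v$ if $c(u)$ and $c(v)$ lie in the same component of every
final forest. This is an equivalence relation, and
\begin{equation}\label{eq:unknown}
 uv\in E\setminus H\quad\Longrightarrow\quad
 u\sim v\ \text{ and }\ d(u),d(v)>D.
\end{equation}
Indeed, the degree bounds come from Step 1. If $\rho(u)=\rho(v)$, then
$c(u)=c(v)$. Otherwise Step 3 examined the edge and did not record it,
so the two centers were already connected in every forest.

Let $\mathcal A$ be the partition in which exposed vertices are
singletons and the other vertices are grouped by $\sim$.
\emph{Every edge between different parts of $\mathcal A$ is known after
Step 4.} Such an edge either has an exposed end, or has inequivalent
ends and so belongs to $H$ by~\eqref{eq:unknown}.

\subsection{The partition retains an optimum}

\begin{lemma}\label{lem:keep}
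Fix an optimal labeling $f$. With probability at least $11/12$ over the
ranks, $f$ is constant on every part of $\mathcal A$.
\end{lemma}

\begin{proof}
Define $g(v)=f(c(v))$ and $W=\{v:g(v)\ne f(v)\}$. The labeling $g$ need
not be feasible. Since $c(v)$ is a uniformly random neighbor of $v$,
the product $d(v)\Pr[v\in W]$ is the number of edges at $v$ cut by $f$.
Hence $\mathbb E\vol(W)=2\,\OPT<2kn$. By Markov's inequality,
$\vol(W)\le24kn$ with probability at least $11/12$. Assume this event.
An edge cut by $g$ is cut by $f$ or has an end in $W$, so
\begin{equation}\label{eq:cheap}
 \cost(g)\le\OPT+\vol(W)<B.
\end{equation}

First, $u\sim v$ implies $g(u)=g(v)$. Otherwise each forest contains a
path from $c(u)$ to $c(v)$ along which $f$ changes, and thus a link
$c(y)c(z)$ with $f(c(y))\ne f(c(z))$. The recorded edge $yz$ that
produced this link is cut by $g$. The forests give $B$ distinct such
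edges, contradicting~\eqref{eq:cheap}.

Second, $f(v)=g(v)$ for every unexposed $v$. More than $3d(v)/4$ of its
edges lie outside $H$. By~\eqref{eq:unknown} and the simplicity of $G$,
we have $d(v)>D$, and $v$ has more than $3d(v)/4$ neighbors $u$ with
$u\sim v$ and $d(u)>D$. The number of these in $W$ is at most
\[
 \frac{\vol(W)}D<\frac BD=\frac D4<\frac{d(v)}4.
\]
So more than half of the neighbors $u$ of $v$ satisfy
$f(u)=g(u)=g(v)$. As $v$ is a nonterminal, the majority rule gives
$f(v)=g(v)$.

Thus $f(u)=g(u)=g(v)=f(v)$ whenever $u\sim v$ are both unexposed.
\end{proof}

\subsection{The cost of acquisition}

\begin{lemma}\label{lem:cost}
With probability at least $11/12$ over the ranks, Steps 1--4 take
$O(n^{3/2}\sqrt k\log^{3/2}n)$ queries. For every choice of ranks, they
make at most $n^2$ calls to minimum finding.
\end{lemma}

\begin{proof}
Let $\tau(v)$ be the number of edges recorded during the scan of $v$.
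Throughout that scan, all links join vertices of rank at most
$\rho(v)$. If the scan adds the $i$th link of some forest, then
$\rho(v)\ge i+1$, since a forest has more vertices than edges. Summing
over all links gives
\[
 \sum_v\frac{\tau(v)}{\rho(v)}
 \le B\sum_{i=1}^{n-1}\frac1{i+1}\le B\ln n.
\]
Next, $\rho(v)$ is the minimum of a uniformly random $d(v)$-subset of
$[n]$, so its mean is $(n+1)/(d(v)+1)\le n/d(v)$. By Markov's
inequality, $\sum_vd(v)\rho(v)\le12n^2$ with probability at least
$11/12$. On this event, Cauchy--Schwarz yields
\begin{equation}\label{eq:sum}
 \sum_v\sqrt{d(v)\tau(v)}
 \le\Bigl(\sum_vd(v)\rho(v)\Bigr)^{1/2}
    \Bigl(\sum_v\frac{\tau(v)}{\rho(v)}\Bigr)^{1/2}
 \le M:=n\sqrt{12B\ln n}.
\end{equation}

There are at most $\min\{2k,n\}\le\sqrt{2kn}\le D$ terminals, so Step 1
takes at most $2nD$ queries. Step 2 takes $n$ calls and
$O(n^{3/2}\log n)$ queries. By Lemma~\ref{lem:scan}
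and~\eqref{eq:sum}, Step 3 takes at most $2m\le n^2-n$ calls and
$O((M+n^{3/2})\log n)$ queries. It records at most $M$ edges, because
$\tau(v)\le\sqrt{d(v)\tau(v)}$. The exposed vertices have total degree
at most $8|H|\le8(2nD+M)$, which bounds Step 4. The total is
$O(M\log n)=O(n^{3/2}\sqrt k\log^{3/2}n)$.
\end{proof}

\subsection{Completing the algorithm}\label{sec:complete}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Query all degrees. If $m\le n^{3/2}\sqrt k\log^{3/2}n$, read the whole
graph and solve the instance. Otherwise give each isolated vertex its
own label and discard it with its demands; this can only decrease $n$.
Run Steps 1--4 on the remaining graph, and stop with an arbitrary
answer if they would exceed the query bound of Lemma~\ref{lem:cost}.
Then~\eqref{eq:upper} holds on every run.

Now choose a cheapest feasible labeling among those constant on the
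parts of $\mathcal A$. One exists because the terminals are singletons.
No queries are needed, since all edges that such labelings can cut are
known. Output this labeling, its cost and its cut edges.

Given the ranks, the execution agrees with the error-free one until
some call errs, which has probability at most $n^2/(12n^2)=1/12$. The
events in Lemmas~\ref{lem:keep} and~\ref{lem:cost} each fail with
probability at most $1/12$. So with probability at least $3/4$ the
algorithm finishes and its output is optimal.
\end{proof}

\section{One construction for both lower bounds}\label{sec:common}

\subsection{Adjacent Hamming layers}

We use Ambainis's adversary bound~\cite{Ambainis02} in the following
form. Suppose no-inputs are related to yes-inputs so that each no-input
has at least $a$ partners, each yes-input has at least $b$, and each
input differs at any given bit from at most one of its partners. Then
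telling the two sets apart takes $\Omega(\sqrt{ab})$ quantum queries.
This gives a well-known counting bound; see also~\cite{NW99}.

\begin{lemma}\label{lem:count}
For $0\le p<N$, deciding whether $x\in\{0,1\}^N$ has weight $p$ or
$p+1$ takes $\Omega(\sqrt{(N-p)(p+1)})$ quantum queries.
\end{lemma}

\begin{proof}
Relate strings that differ in one bit. Then $a=N-p$ and $b=p+1$.
\end{proof}

\subsection{The two-clique switch graph}

Let $n\ge33$ and let $r\ge3$ be the largest odd integer at most $n/11$.
Rounding a real number $y\ge1$ down to an odd integer leaves at least
$y/3$, so $r\ge n/33$. Fix an odd integer $\ell$ with $1\le\ell<r/2$,
and put
\[
 N=\binom r2,\qquad p=\frac{\ell r-1}2.
\]
Then $1\le p<N/2$. The hidden string $x$ has a bit $x_{ij}$ for each
unordered pair of distinct indices in $[r]$. Its weight $|x|$ is $p$ or
$p+1$; equivalently, $2|x|=\ell r\pm1$.

The graph $G_x$ has terminals $s_1,t_1,\ldots,s_\ell,t_\ell$. Split the
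other $n-2\ell>10r$ vertices as evenly as possible into sets $S$ and
$T$, so that $|S|,|T|\ge5r$. Fix distinct vertices
$a_1,\ldots,a_r\in S$ and $b_1,\ldots,b_r\in T$. Put a clique on $S$
and a clique on $T$. Join every $s_h$ to all the $a_i$, and every $t_h$
to all the $b_i$. Finally, whenever $x_{ij}=1$,
\[
 \text{replace}\quad a_ia_j,\ b_ib_j
 \qquad\text{by}\qquad a_ib_j,\ b_ia_j.
\]

These switches change no degree. The graph is simple and has
$\Theta(n^2)$ edges, exactly $2|x|>0$ of which join $S$ to $T$. It is
connected, since each of $S$ and $T$ contains a vertex untouched by the
switches.

\begin{lemma}\label{lem:hard}
Given sorted adjacency arrays for $G_x$, under a suitable fixed
numbering of the vertices, deciding whether $2|x|<\ell r$ takes
$\Omega(n^{3/2}\sqrt\ell)$ quantum queries.
\end{lemma}

\begin{proof}
Number the vertices starting with $a_1,b_1,a_2,b_2,\ldots,a_r,b_r$. The
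sorted array of $a_i$ or $b_i$ begins with one member of $\{a_j,b_j\}$
for each $j\ne i$, in order of $j$, and $x_{ij}$ decides which member.
All other oracle answers are independent of $x$. Hence two bit queries
simulate a graph query coherently: fetch the relevant bit (any fixed
bit if none is relevant), write the answer, and erase the bit. Apply
Lemma~\ref{lem:count}, noting that
$(N-p)(p+1)>N\ell r/4=\Omega(n^3\ell)$.
\end{proof}

\begin{lemma}\label{lem:whole}
Let $X\in\{S,T\}$, and let $f$ be a labeling of $G_x$ that is not
constant on $X$. Then $\cost(f)>r$, and giving all of $X$ a most
frequent label of $X$ strictly lowers the cost.
\end{lemma}

\begin{proof}
Each vertex of $X$ is nonadjacent to at most $r-1$ others in $X$, and
has at most $r-1+\ell<3r/2$ neighbors outside $X$. Let $R\ne\emptyset$
be the set of vertices to be relabeled. No label occurs more than
$|X|-|R|$ times in $X$, so each vertex of $X$ differs in label from at
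least $|R|$ others in $X$. Thus at least $|X||R|/2\ge5r|R|/2$ pairs in
$X$ have different labels. All of these pairs meet $R$, so fewer than
$r|R|$ of them are nonedges. It follows that $f$ cuts more than
$3r|R|/2>r$ edges inside $X$. After relabeling, none of these is cut.
Every newly cut edge goes from $R$ to $V\setminus X$, and there are
fewer than $3r|R|/2$ such edges.
\end{proof}

\section{The lower bound for global minimum cut}\label{sec:global}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Take $\ell=1$. The shores $\{s_1\}$ and $S\cup\{s_1\}$ give cuts of
sizes $r$ and $2|x|$. By Lemma~\ref{lem:whole}, a minimum cut splits
neither $S$ nor $T$. If it separates $S$ from $T$, it has at least
$2|x|$ edges. Otherwise one shore is a nonempty subset of
$\{s_1,t_1\}$, and it has at least $r$ edges.

The minimum is therefore $\min\{2|x|,r\}$. Since $2|x|\ne r$, any
minimum cut separates $a_1$ from $b_1$ if and only if $2|x|<r$. Either
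output thus decides the problem in Lemma~\ref{lem:hard} with no further
queries.
\end{proof}

\section{The lower bound for any number of demands}\label{sec:multi}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Let $\ell$ be the largest odd integer at most $\min\{k,r/2\}$. Then
$\ell<r/2$ because $r$ is odd, and $\ell\ge k/99$ because
$r/2\ge n/66\ge k/33$. Use $G_x$ with the disjoint demands
$\{s_h,t_h\}$ for $h\in[\ell]$. The shores $\{s_1,\ldots,s_\ell\}$ and
$S\cup\{s_1,\ldots,s_\ell\}$ give feasible partitions of costs $\ell r$
and $2|x|$.

Neither $S$ nor $T$ contains a terminal, so the relabeling in
Lemma~\ref{lem:whole} preserves feasibility. Every optimal labeling is
therefore constant on $S$ and on $T$. If these two labels differ, it
cuts at least $2|x|$ edges. If they agree, each demand has an end with
some other label, and all $r$ edges at that end are cut. This gives at
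least $\ell r$ distinct edges.

Hence $\OPT=\min\{2|x|,\ell r\}$. Since $2|x|\ne\ell r$, any optimal
partition separates $a_1$ from $b_1$ if and only if $2|x|<\ell r$. An
optimal edge-removal set reveals $\OPT$ through its size. So each of
the three outputs decides the problem in Lemma~\ref{lem:hard}, and
requires $\Omega(n^{3/2}\sqrt\ell)=\Omega(n^{3/2}\sqrt k)$ queries.
\end{proof}

\section{Consequences and further questions}\label{sec:further}

The $s$--$t$ cut bounds in~\cite{AAL24,LRL26} concern queries only.
Because Steps 1--4 enumerate no labelings, our proof also gives a time
bound.

\begin{corollary}\label{cor:time}
Suppose classical memory can be written, and read in superposition, at
polylogarithmic cost. Then a minimum $s$--$t$ cut of a simple graph can
be found with bounded error in quantum time $n^{3/2+o(1)}$.
\end{corollary}

\begin{proof}
A link enters $F_{j+1}$ only if its ends are connected in $F_j$, so the
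components of $F_{j+1}$ refine those of $F_j$. Whether an entry is
active in Step 3 can therefore be read from tables of $c$, $\rho$ and
the components of $F_B$. Renaming the smaller component at each merge
maintains the last table with $O(n\log n)$ writes. The forest that
receives a link is found by binary search, using union--find structures
whose nodes are created on first use. Minimum finding then has
polylogarithmic overhead per query, and the contraction by $\mathcal A$
is built in time $\OO(n^{3/2})$.

In either branch of the algorithm, we are left with an explicit graph
with $\OO(n^{3/2})$ edges. A maximum flow, and hence a minimum $s$--$t$
cut, in a graph with $m'$ edges and polynomially bounded integer
capacities can be found with high probability in time
$(m')^{1+o(1)}$~\cite{CKLPGS22}.
\end{proof}

A factor $\log^{3/2}n$ separates the two bounds in
Theorem~\ref{thm:main}. Error reduction contributes $\log n$ and the
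harmonic sum contributes $\sqrt{\log n}$; we do not know whether the
gap can be closed entirely. The questions in~\cite{LRL26} about sparse
graphs and weighted inputs also remain open here. For weighted inputs,
one obstacle is the vote in Lemma~\ref{lem:keep}, where a few wrongly
labeled neighbors could carry most of the weight at a vertex.

\end{document}
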